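# A short proof of the coexistence theorem for competing first passage percolation on the configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two infections compete on a configuration model whose degrees have finite variance. Ahlberg, Deijfen and Janson proved that with equal rates the fraction won by the first converges to a random variable with a positive density on $(0,1)$, and that with unequal rates the slower infection wins a vanishing fraction. We give a short, elementary proof under the same hypotheses. A one-step inequality for an explicit potential replaces their analysis of the growth of the exploration. Unequal rates need only a telescoping sum, and the limit law is treated without the Seneta–Heyde theorem.

## 1. Introduction

Let $d_1,\dots,d_n$ be degrees, depending on $n$, with $\sum_v d_v=2N$. The configuration model gives vertex $v$ exactly $d_v$ half-edges and pairs all half-edges uniformly at random. Let $D_n$ be the degree of a uniformly chosen vertex. We assume:

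- **(A1)** $D_n\to D$ in distribution, and $\mathbb E D_n^2\to\mathbb E D^2<\infty$.
- **(A2)** $d_v\ge2$ for all $v$, and $\mathbb P(D>2)>0$.

By (A1), the variables $D_n^2$ are uniformly integrable and $2N/n\to\mathbb ED$.

Two distinct uniformly chosen vertices, the *seeds*, are infected with types 1 and 2. Type $i$ crosses an edge in an exponential time of rate $\lambda_i$, all these times being independent. A vertex keeps forever the type that reaches it first, and transmits only that type. Let $N_i$ be the final number of vertices of type $i$. By symmetry, assume throughout that $0<\lambda_1\le\lambda_2$.

**Theorem** (Ahlberg, Deijfen and Janson [1, Theorem 1.1]). *Assume (A1) and (A2).*

*(a) If $\lambda_1=\lambda_2$, then $N_1/n\to V$ in distribution, where $V\in(0,1)$ is absolutely continuous with a strictly positive density on $(0,1)$.*

*(b) If $\lambda_1<\lambda_2$, then $N_1/n\to0$ in probability.*

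*In both cases $(N_1+N_2)/n\to1$ in probability.*

The theorem also holds for a uniform simple graph with the given degrees (Section 6).

### Previous work

Antunović, Dekel, Mossel and Peres [2] treated random regular graphs by comparison with Pólya urns, and obtained finer results in that case. Deijfen and van der Hofstad [5] showed that for power-law degrees with finite mean and infinite variance, one type takes all but a bounded number of vertices. The only earlier proof of the theorem above that I know is the one in [1].

### What is new

The contribution is a simpler proof. The table compares it with [1], using the numbering of the arXiv version.

| Task | In [1] | Here |
|---|---|---|
| Showing that the proportions stabilise | A uniform linear lower bound on the number of active half-edges, via a second continuous-time construction and a random walk coupling (Lemma 3.3); then the quadratic variation of a stopped martingale (Lemma 3.6) | A one-step inequality, with no growth bound or stopping time (Lemma 2) |
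| Unequal rates | A monotone coupling with a process whose rates change, followed by the equal-rate analysis | A telescoping sum (Lemma 1) |
| The early phase | A coupling up to a slowly growing time | Convergence of a fixed number of steps |
| The law of $V$ | The Seneta–Heyde theorem, and the theorem that its limit has a positive density | A direct argument (Lemma 3) |
| Almost all vertices are infected | The giant component theorem | A by-product of Lemma 2 |

Lemmas 1 and 2 are explicit inequalities for finite $n$. The main new idea is the potential in Lemma 2.

Several ideas are borrowed. The exploration and the martingale $M_k$ come from [1], and the function $h$ below is suggested by a sum in their quadratic variation estimate. The embedding of an urn in branching processes is due to Athreya and Karlin [3]. Comparing two independent branching processes through a bounded martingale is Grey's idea [6]. Obtaining a density from the first birth time is a classical device.

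The proof of the theorem quotes only textbook facts: martingale convergence, the weak law of large numbers, and the basic properties of Markov branching processes stated in Section 4.

## 2. The exploration

We reveal the pairing as the infections spread. A half-edge is *free* until its partner is revealed. A free half-edge at a vertex of type $i$ is *active* of type $i$, and rings at rate $\lambda_i$. When it rings, we reveal its partner. If the partner's vertex is uninfected, that vertex receives type $i$. Otherwise the partner was also active, and we call the step a *collision*.

Every edge from a type $i$ vertex to an uninfected vertex transmits at rate $\lambda_i$. By lack of memory, this is the competition process. Given the past, the unrevealed pairing is uniform, so each partner is uniform among the other free half-edges.

Each ring is one *step*. Let $\mathcal F_k$ be the history of the first $k$ steps. Let $A_k$ and $B_k$ be the numbers of active half-edges of types 1 and 2 after these steps, and put
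$$
S_k=A_k+B_k,\qquad M_k=A_k/S_k,\qquad L_k=2(N-k)-1 .
$$
Once $S_k=0$, we set $M_k=M_{k-1}$ and let later steps change nothing. This happens by step $N$.

Let $I_k$ indicate that step $k+1$ infects a vertex, and let $J_k$ indicate that the half-edge ringing in that step has type 1. Both are $0$ if $S_k=0$. Then
$$
N_1=1+\sum_{k=0}^{N-1}I_kJ_k,\qquad N_1+N_2=2+\sum_{k=0}^{N-1}I_k. \tag{1}
$$

Condition on $\mathcal F_k$ with $S_k>0$. We drop the index $k$, and write $\Delta$ for the change in the next step. The indicator $J$ has mean
$$
P=\frac{\lambda_1A}{\lambda_1A+\lambda_2B}\le M,
$$
with equality if $\lambda_1=\lambda_2$. There are $L$ possible partners. Independently of $J$, one of the following occurs.

**Infection of a given uninfected vertex $v$**, with probability $d_v/L$. Then
$$
\Delta S=d_v-2,\qquad \Delta M=(J-M)\,\frac{d_v-2}{S+d_v-2}. \tag{2}
$$

**A collision**, with probability $(S-1)/L$. Then $\Delta S=-2$. If $S=2$, then $\Delta M=0$ by convention. If $S\ge3$, and $J'$ indicates that the partner has type 1, then
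$$
\Delta M=\frac{2M-J-J'}{S-2}. \tag{3}
$$
Given $J$ and a collision, $J'$ has mean $(MS-J)/(S-1)$. So, given a collision, (3) has mean $(M-P)/(S-1)$.

Infections therefore contribute a nonnegative multiple of $P-M\le 0$ to the mean of $\Delta M$, and collisions contribute $(M-P)/L$ or $0$. Hence, for all $k<N$,
$$
\mathbb E[M_{k+1}\mid\mathcal F_k]\le\Big(1+\frac1{L_k}\Big)M_k,
\qquad\text{and $(M_k)$ is a martingale if }\lambda_1=\lambda_2. \tag{4}
$$

## 3. Two inequalities

The first inequality says that if type 1 falls far behind, it does not recover.

**Lemma 1.** *For $0\le m<N$, we have $\mathbb EN_1\le m+1+2N\,\mathbb EM_m$.*

*Proof.* Let $x_k=\mathbb EM_k$. For $k\le N-2$, (4) gives
$$
L_{k+1}x_{k+1}\le(L_k-2)(1+1/L_k)\,x_k\le L_kx_k-x_k .
$$
Summing and using $L_{N-1}=1$, we get $\sum_{k=m}^{N-1}x_k\le L_mx_m\le 2Nx_m$. Now use (1) and $\mathbb EJ_k\le x_k\le1$. ∎

The second inequality says that, with equal rates, $M_k$ hardly moves once there are many active half-edges. Fix $r\ge3$ with $\mathbb P(D=r)>0$. Let $R_k$ be one plus the number of uninfected vertices of degree $r$ after $k$ steps. Define
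$$
h(s)=\sum_{v=1}^n\frac{d_v^3}{s+d_v},\qquad \Psi_k=\frac{h(S_k)}{R_k}.
$$
The function $h$ is decreasing. Since $d_v\ge2$ and $R_k\le n$,
$$
\Psi_k\ge\frac{8}{S_k+2}. \tag{5}
$$

The reason for this choice is as follows. Infections contribute at most a constant times $(h(S)-h(S+1))/L$ to the variance of $\Delta M$. Infecting a vertex of degree $r$ lowers $h(S)$ by at least $h(S)-h(S+1)$, and has probability about $rR/L$. Dividing by $R$ lets this decrease pay for the variance, however few such vertices remain.

**Lemma 2.** *If $\lambda_1=\lambda_2$, $0<\varepsilon<1$ and $m\le k\le(1-\varepsilon)N$, then*
$$
\mathbb E\big[(M_k-M_m)^2+\Psi_k\big]\le e^{(r+7)/\varepsilon}\,\mathbb E\Psi_m .
$$

*Proof.* We claim that at every step, with $\mathcal F$ the current history,
$$
L\,\mathbb E\big[(\Delta M)^2+\Delta\Psi\mid\mathcal F\big]\le(r+7)\Psi. \tag{6}
$$
This is trivial if $S=0$. Let $S\ge1$ and put
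$$
g=h(S)-h(S+1)=\sum_v\frac{d_v^3}{(S+d_v)(S+d_v+1)}\ \ge\ \frac12\sum_v\frac{d_v^3}{(S+d_v)^2}.
$$
By (2), (3) and (5),
$$
L\,\mathbb E[(\Delta M)^2\mid\mathcal F]
\le\sum_v\frac{d_v^3}{(S+d_v)^2}+\mathbf 1_{\{S\ge3\}}\frac{4(S-1)}{(S-2)^2}
\le 2g+\frac{40}{S+2}\le2g+5\Psi. \tag{7}
$$

There are three contributions to $L\,\mathbb E[\Delta\Psi\mid\mathcal F]$.

- Collisions, which require $S\ge2$, contribute
$$
(S-1)\,\frac{h(S-2)-h(S)}R=\frac1R\sum_v\frac{d_v^3}{S+d_v}\cdot\frac{2(S-1)}{S+d_v-2}\le2\Psi .
$$
- Infections of vertices of degree $r$ raise $S$ by at least one and lower $R$ by one. If $R\ge2$, they contribute at most
$$
r(R-1)\Big(\frac{h(S+1)}{R-1}-\frac{h(S)}R\Big)=r(\Psi-g).
$$
If $R=1$, they contribute $0$, and the same bound holds because $\Psi=h(S)\ge g$.
- Other infections do not change $R$ and do not lower $S$, so they contribute at most $0$.

Adding these to (7) gives at most $(r+7)\Psi-(r-2)g$, which proves (6).

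Now let $X_j=(M_j-M_m)^2+\Psi_j$. For $m\le j<k$ we have $L_j\ge\varepsilon N$. Since $(M_j)$ is a martingale, (6) gives
$$
\mathbb EX_{j+1}\le\Big(1+\frac{r+7}{\varepsilon N}\Big)\mathbb EX_j .
$$
Iterate this at most $N$ times, starting from $X_m=\Psi_m$. ∎

## 4. The first steps

Let $\xi\ge0$ have the law $\mathbb P(\xi=d-2)=d\,\mathbb P(D=d)/\mathbb ED$. By (A1) and (A2), its mean $\mu$ lies in $(0,\infty)$.

Consider an urn holding $\hat A_k$ balls of type 1 and $\hat B_k$ balls of type 2, where $\hat A_0,\hat B_0$ are independent copies of $D$. At each step, choose type 1 with probability $\lambda_1\hat A_k/(\lambda_1\hat A_k+\lambda_2\hat B_k)$, and type 2 otherwise. Then add $\xi$ balls of the chosen type, using an independent copy of $\xi$ each time. Put $\hat S_k=\hat A_k+\hat B_k$ and $\hat M_k=\hat A_k/\hat S_k$. Clearly $\hat S_k\to\infty$ almost surely.

For each fixed $m$,
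$$
(S_m,M_m)\to(\hat S_m,\hat M_m)\quad\text{in distribution as }n\to\infty. \tag{8}
$$
Indeed, the degrees of the seeds converge to two independent copies of $D$. While $S>0$, each of the first $m$ steps infects a vertex of degree $d$, independently of $J$, with conditional probability
$$
\frac{d\,\big(n\,\mathbb P(D_n=d)-O(m)\big)}{2N-O(m)}\to\mathbb P(\xi=d-2).
$$
So the probability that the exploration follows any given $m$-step trajectory of the urn tends to the urn's probability of that trajectory. These limits sum to one, which proves (8).

As in (2), $\Delta\hat M=(J-\hat M)\,\xi/(\hat S+\xi)$, where $J$ now indicates that type 1 is chosen. Thus $(\hat M_k)$ is a bounded supermartingale, and a martingale if $\lambda_1=\lambda_2$. Let $V$ be its almost sure limit.

**Lemma 3.** *If $\lambda_1=\lambda_2$, then $V\in(0,1)$ almost surely, and $V$ has a strictly positive density on $(0,1)$. If $\lambda_1<\lambda_2$, then $V=0$ almost surely.*

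*Proof.* Both conclusions are preserved by countable mixtures, so we may fix $(\hat A_0,\hat B_0)=(a,b)$.

Let $Z_1,Z_2$ be independent branching processes started from $a$ and $b$ individuals. Each individual lives forever and rings at rate 1. At each ring it has an independent number of children distributed as $\xi$. Such a process has finitely many rings in bounded time, tends to infinity, and has mean $Z_i(0)e^{\mu t}$ at time $t$ [4, Chapter III].

Observed at its successive rings, $(Z_1(\lambda_1t),Z_2(\lambda_2t))$ is the urn. Hence, almost surely in $[0,\infty]$,
$$
\frac V{1-V}=\lim_{t\to\infty}\frac{Z_1(\lambda_1t)}{Z_2(\lambda_2t)}. \tag{9}
$$
In particular, the equal-rate case shows that $\rho=\lim_{t\to\infty}Z_1(t)/Z_2(t)$ exists almost surely in $[0,\infty]$.

Fix $s\ge0$. Given $Z_i(t)$, the variable $Z_i(t+s)$ is a sum of $Z_i(t)$ independent copies of a fixed variable with mean $e^{\mu s}$. By the weak law of large numbers,
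$$
Z_i(t+s)/Z_i(t)\to e^{\mu s}\quad\text{in probability as }t\to\infty. \tag{10}
$$
We use this three times.

*The limit $\rho$ is positive and finite.* In the equal-rate urn, the martingale property gives
$$
\mathbb P(\rho=0)\le\mathbb E[1-V]=\frac b{a+b}.
$$
Apply this, conditionally on $Z_1(s)$, to the pair $(Z_1(s+\cdot),Z_2)$. By (10) its limiting ratio is $e^{\mu s}\rho$, so
$$
\mathbb P(\rho=0)\le\mathbb E\,\frac b{Z_1(s)+b}\to0\qquad(s\to\infty).
$$
By symmetry, $\mathbb P(\rho=\infty)=0$ as well.

*Unequal rates.* For fixed $s$ and large $t$, we have $Z_2(\lambda_2t)\ge Z_2(\lambda_1t+s)$. By (9) and (10), $V/(1-V)\le e^{-\mu s}\rho$ almost surely. Letting $s\to\infty$ gives $V=0$.

*Equal rates.* Let $\sigma_i$ be the first ring time of $Z_i$, and let $Y_i(t)=Z_i(\sigma_i+t)$. Then $\sigma_1,\sigma_2,Y_1,Y_2$ are independent, and $\sigma_1,\sigma_2$ are exponential with rates $a,b$. Each $Y_i$ is a branching process of the same kind. Applying (10) to it, conditionally on $\sigma_i$, gives
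$$
Y_i(t)/Z_i(t)=Y_i(t)/Y_i(t-\sigma_i)\to e^{\mu\sigma_i}\quad\text{in probability}.
$$
So $\log(Y_1(t)/Y_2(t))$ converges in probability to the finite variable $W=\log\rho+\mu(\sigma_1-\sigma_2)$. As a limit of functions of $(Y_1,Y_2)$, the variable $W$ is independent of $(\sigma_1,\sigma_2)$.

The variable $\mu(\sigma_2-\sigma_1)$ has a two-sided exponential density $f$, which is positive on all of $\mathbb R$. Hence $\log\rho=W+\mu(\sigma_2-\sigma_1)$ has the everywhere positive density $x\mapsto\mathbb Ef(x-W)$. It follows that $V=\rho/(1+\rho)$ has a strictly positive density on $(0,1)$. ∎

## 5. Proof of the theorem

**Part (b).** By Lemma 1 and (8), for every $m$,
$$
\limsup_{n\to\infty}\mathbb EN_1/n\le\mathbb ED\cdot\mathbb E\hat M_m .
$$
By Lemma 3, the right side tends to $0$ as $m\to\infty$.

**Part (a).** We first show that the potential becomes small. For any $s>0$ we have $h(S_m)\le h(s)+h(0)\mathbf 1_{\{S_m<s\}}$. Also $R_m\ge n\,\mathbb P(D_n=r)-m-1$. By (8) and the uniform integrability of $D_n^2$,
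$$
\limsup_{n\to\infty}\mathbb E\Psi_m\le\frac1{\mathbb P(D=r)}\Big(\mathbb E\frac{D^3}{s+D}+\mathbb E[D^2]\,\mathbb P(\hat S_m<s)\Big).
$$
Let $m\to\infty$ and then $s\to\infty$. Since $D^3/(s+D)\le D^2$, dominated convergence gives
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\mathbb E\Psi_m=0. \tag{11}
$$

Fix $m$ and $\varepsilon\in(0,1)$. Put $K=\lfloor(1-\varepsilon)N\rfloor$ and $\delta=e^{(r+7)/\varepsilon}\,\mathbb E\Psi_m$, and take $n$ so large that $K\ge m$. Let $U=n-N_1-N_2$ be the number of vertices never infected. By (1),
$$
N_1-nM_m=(1-2M_m)+\sum_{k=0}^{N-1}I_k(J_k-M_k)+\sum_{k=0}^{N-1}I_k(M_k-M_m)-M_mU .
$$
We bound the last three terms.

- Given $\mathcal F_k$ with $S_k>0$, the variable $J_k$ is independent of $I_k$ and has mean $M_k$. So the first sum consists of martingale differences bounded by 1, and its mean absolute value is at most $\sqrt N$.
- In the second sum, each term with $m\le k\le K$ has mean absolute value at most $\sqrt\delta$, by Lemma 2. There are at most $m+\varepsilon N$ other terms, each bounded by 1.
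- If $S_K>0$, then exactly $2(N-K)$ half-edges are free after step $K$. Each uninfected vertex has at least two of them, so $U\le N-K\le\varepsilon N+1$. By (5) and Lemma 2, $\mathbb P(S_K=0)\le\mathbb E\Psi_K\le\delta$. Hence
$$
\mathbb EU\le\varepsilon N+1+n\delta. \tag{12}
$$

Altogether,
$$
\mathbb E|N_1-nM_m|\le m+2+\sqrt N+2\varepsilon N+N\sqrt\delta+n\delta .
$$
Divide by $n$. Let $n\to\infty$, then $m\to\infty$ using (11), and finally $\varepsilon\to0$. We obtain
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\mathbb E\,|N_1/n-M_m|=0. \tag{13}
$$
Together with (8) and $\hat M_m\to V$, this gives $\mathbb E\varphi(N_1/n)\to\mathbb E\varphi(V)$ for every Lipschitz function $\varphi$ on $[0,1]$. Thus $N_1/n\to V$ in distribution, and Lemma 3 completes part (a).

**The last assertion.** Taking the same limits in (12) gives $\mathbb EU/n\to0$. The variable $U$ counts the vertices outside the components of the seeds, so its law does not depend on the rates. Hence $(N_1+N_2)/n\to1$ in probability in both cases. ∎

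## 6. Simple graphs

**Corollary.** *The theorem holds, with the same $V$, for a uniformly chosen simple graph with degrees $d_1,\dots,d_n$.*

*Proof.* This graph is the configuration model $G$ conditioned to be simple. Janson [7] proved that $\liminf\mathbb P(G\text{ is simple})>0$ whenever $N\to\infty$ and $\sum_vd_v^2=O(N)$, as is the case here. So part (b), the last assertion of the theorem, and (13) all survive the conditioning. It remains to show that $M_m\to\hat M_m$ in distribution under the conditioning.

Run a second competition on the same $G$, with fresh seeds and clocks, and let $M_m'$ be its analogue of $M_m$. The first $m$ steps of the first competition involve at most $m+2$ vertices. Their total degree is $O(\sqrt n)$, since $\sum_v d_v^2=O(n)$. Given these steps, the rest of the pairing is uniform, and the first $m$ steps of the second competition avoid those vertices with probability $1-o(1)$. The proof of (8) therefore shows that $(M_m,M_m')$ converges to two independent copies of $\hat M_m$.

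For continuous $\varphi$ on $[0,1]$, put $Q=\mathbb E[\varphi(M_m)\mid G]$ and $c=\mathbb E\varphi(\hat M_m)$. Then $\mathbb EQ\to c$ and $\mathbb EQ^2=\mathbb E[\varphi(M_m)\varphi(M_m')]\to c^2$. Thus $Q\to c$ in $L^2$, and
$$
\mathbb E[\varphi(M_m)\mid G\text{ is simple}]=\mathbb E[Q\mid G\text{ is simple}]\to c,
$$
as required. ∎
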